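\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\pa}{\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\En}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Velocity averaging by Lipschitz test functions]
{Velocity averaging by Lipschitz test functions\\
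for kinetic equations with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the strong $L^1_{\loc}$ compactness of velocity
averages when the drift $\mff(t,x,\lambda)$ is non-degenerate but has no
regularity. Erceg, Karlsen, and Mitrovi\'c proved compactness for
solutions bounded in $L^p$ and drifts in $L^q$, with
$\frac1p+\frac1q<1$, by means of $H$-distributions and $H$-measures.
We give a short direct proof. The sign of the velocity average is written
as the transport derivative of a Lipschitz function plus a bounded error
that is small in $L^2$, and the equation is tested against that function.
The only harmonic analysis required is Plancherel's theorem and the
Hardy--Littlewood maximal inequality. The argument also covers the
endpoint $\frac1p+\frac1q=1$ and equi-integrable solutions in $L^1$.
The stochastic version of the theorem follows path by path.
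\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Solutions of a kinetic equation may oscillate while their averages in the
velocity variable converge strongly. This is what allows one to pass to
the limit in many nonlinear kinetic models and conservation laws. If the
underlying medium is heterogeneous, the drift depends on time and
position, often discontinuously. We consider the equations
\begin{equation}\label{eq:kinetic}
  \pa_t u_n+\Div_x\bigl(\mff(t,x,\lambda)u_n\bigr)=\pa_\lambda^\kappa g_n
  \quad\text{in }\mathcal D'(\R^{d+1}_+\times\R^m),
\end{equation}
where $\R^{d+1}_+=(0,\infty)\times\R^d$ and $\kappa$ is a multi-index.
The solutions, the $\R^d$-valued drift, and the sources are assumed to
satisfy, on $\R^{d+1}_+\times\R^m$,
\begin{gather}
  u_n\weak0\ \text{ in $L^p$, \ $1<p\le\infty$
  \ (weakly-$\star$ if $p=\infty$)},\label{ass:u}\\
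  \mff\in L^q,\qquad \tfrac1p+\tfrac1q\le1,\label{ass:f}\\
  \{g_n\}\ \text{is precompact in $W^{-1,\alpha}$ for some $\alpha>1$}.
  \label{ass:g}
\end{gather}
The drift is \emph{non-degenerate} if, for all $(t,x)$ outside a null set,
\begin{equation}\label{ass:nd}
  \meas\{\lambda:\ \xi_0+\mff(t,x,\lambda)\cdot\xi'=0\}=0
  \quad\text{for every }\xi=(\xi_0,\xi')\in\bS^d .
\end{equation}
This is the pointwise form of the integral condition used in \cite{EKM}.
The question is whether the velocity averages
$\av{u_n}{\rho}:=\int u_n(t,x,\lambda)\rho(\lambda)\,d\lambda$
tend to zero strongly.

For drifts that depend on $\lambda$ alone, averaging lemmas go back to
\cite{Ag,GLPS}. The $L^p$ theory was developed in \cite{DLM}, and sources
with a full space-time derivative were treated in \cite{PS}. For
equi-integrable solutions in $L^1$, see \cite{GLPS,GSR}.

For drifts that also depend on $(t,x)$, the usual tools are the defect
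measures, or $H$-measures, of G\'erard \cite{Ge} and Tartar \cite{Ta}.
They apply to discontinuous drifts when $p\ge2$ \cite{EMM,LM12,Pa}.
The $H$-distributions of \cite{AM} were used in \cite{LM13} to reach
$p>1$, under a more restrictive non-degeneracy condition. Erceg, Karlsen,
and Mitrovi\'c \cite[Theorem 3.1]{EKM} then obtained the general result:
if \eqref{eq:kinetic}--\eqref{ass:nd} hold with $\frac1p+\frac1q<1$, then
along a subsequence $\av{u_n}{\rho}\to0$ in $L^1_{\loc}$ for all
$\rho\in C_c^{\abs\kappa}(\R^m)$. We know of no other proof of this
theorem. The later regularity estimates of \cite{AGV,EKM25} require some
smoothness of the drift and a quantitative form of \eqref{ass:nd}.

Our purpose is to prove the theorem of \cite{EKM} without defect measures,
defect distributions, or $L^p$ multiplier theorems. The proof consists in
choosing Lipschitz test functions for \eqref{eq:kinetic}. At no extra
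cost it allows equality in \eqref{ass:f} and any bounded, compactly
supported weight $\rho$ (Theorem \ref{thm:main}). A small change gives the
case $p=1$ (Theorem \ref{thm:L1}).

We also treat the stochastic equations
\begin{equation}\label{eq:spde}
  du_n+\Div_x(\mff u_n)\,dt=\pa_\lambda^\kappa g_n\,dt+\Phi_n\,dW_n .
\end{equation}
In \cite{EKM} these are handled by a stochastic version of the
$H$-distributions. Here the stochastic result
(Theorem \ref{thm:stoch}) is deduced from the deterministic one.

Section \ref{sec:discussion} compares the two approaches and identifies
the ideas that we borrow. Sections \ref{sec:det} and \ref{sec:stoch}
contain the deterministic and stochastic theorems. The single lemma on
which they rest is proved in Appendix \ref{sec:app}.

\section{Scope and discussion}\label{sec:discussion}

\subsection{Comparison with the $H$-distribution proof}
Condition \eqref{ass:nd} produces smallness in $L^2$, through Plancherel's
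theorem. When $p<2$, an error that is only small in $L^2$ cannot be paired
with $u_n$. In \cite{EKM} this is overcome by constructing an
$H$-distribution, extending it to a Bochner space, and proving a
localization principle. The solutions are then truncated. The unbounded
part is controlled by the Marcinkiewicz theorem and a commutation lemma,
and the bounded part by the disintegration of an operator-valued
$H$-measure.

We use none of these steps. Our test functions leave an error that is
small in $L^2$ and also \emph{uniformly bounded}. Such an error can be
paired with any equi-integrable sequence, so there is no distinction
between $p<2$ and $p\ge2$. Since the test functions have bounded
gradients, the flux $\mff u_n$ need not lie in any space better than
$L^1$. This explains why the endpoint cases are included.

\subsection{Origin of the ingredients}
Three devices are taken from \cite{EKM}: pairing the average with its
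sign, approximating the drift by piecewise constant functions, and using
the symbol \eqref{eq:symbol} together with the linear change of variables
that normalizes it. Step 1 of our proof is an elementary case of the
div--curl lemma of Murat and Tartar \cite{Mu}. Lipschitz truncation is due
to Liu \cite{Liu} and Acerbi and Fusco \cite{AF}. The form that we need,
for gradients close to a bounded set, is essentially Zhang's lemma
\cite{Zh}, and we include its proof. Conti, Dolzmann, and M\"uller
\cite{CDM} used Lipschitz truncation to prove a div--curl lemma with
compactness in $W^{-1,1}$. What we add is the observation that this
truncation, performed in the normalizing variables, supplies test
functions that prove the averaging theorem directly.

\section{Deterministic velocity averaging}\label{sec:det}

We write $y=(t,x)$, and $\nabla$ and $\Div$ without a subscript act in $y$.
A \emph{box} is a product of bounded open intervals. Given boxes
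$K\subset\R^{d+1}$ and $L\subset\R^m$, a \emph{step function} on
$K\times L$ is a function that is constant on each cell $Q\times J$, where
$Q$ and $J$ run through finite partitions of $K$ and $L$ into boxes
(up to null sets). Step functions are dense in $L^r(K\times L)$ for
$1\le r<\infty$.

\subsection{The main theorem}
The idea is as follows. If $v_n=\sign\av{u_n}{\rho}$, then the $L^1$ norm
of $\av{u_n}{\rho}$ equals $\int\rho u_nv_n$. By the equation, this
integral would tend to zero if $v_n$ were of the form
$(\pa_t+\mff\cdot\nabla_x)\phi_n$ with $\phi_n$ uniformly Lipschitz. For a
constant drift $b\in\R^d$, Lemma \ref{lem:test} gives such a
representation, up to a bounded error whose $L^2$ norm is controlled by
the symbol
\begin{equation}\label{eq:symbol}
  H_\delta(b,\xi)=
  \frac{\delta^2\abs{\xi'}^2}{(\xi_0+b\cdot\xi')^2+\delta^2\abs{\xi'}^2},
  \qquad \delta>0,\quad \xi\in\R^{d+1}\setminus\{0\}.
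\end{equation}
This symbol takes values in $[0,1]$, and it is continuous and homogeneous
of degree zero in $\xi$. We apply the lemma on each cell of a step
function close to $\mff$. Non-degeneracy makes the error small after
integration in $\lambda$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kinetic}--\eqref{ass:nd}. Then, for all boxes
$K\subset\R^{d+1}_+$ and $L\subset\R^m$ and all $\rho\in L^\infty(L)$,
\begin{equation}\label{eq:result}
  \av{u_n}{\rho}\to0\quad\text{in }L^1(K).
\end{equation}
More generally, \eqref{eq:result} holds if \eqref{ass:u}, \eqref{ass:f},
\eqref{ass:nd} hold on $K\times L$ and, for some $\alpha>1$ and every
$\theta\in C_c^\infty(L)$,
\begin{equation}\label{ass:moments}
  \bigl\{\pa_t\av{u_n}{\theta}+\Div_x\av{\mff u_n}{\theta}\bigr\}
  \ \text{ is precompact in }W^{-1,\alpha}(K).
\end{equation}
\end{theorem}

\begin{remark}
If $u_n\weak u$, the sequence in \eqref{ass:moments} converges in
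$W^{-1,\alpha}(K)$ to the same expression with $u$ in place of $u_n$.
Hence $u_n-u$ satisfies \eqref{ass:moments}, and
$\av{u_n}{\rho}\to\av{u}{\rho}$ in $L^1(K)$. In particular, any sequence of
solutions that is bounded in $L^p$ has precompact averages.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under \eqref{eq:kinetic}, the distribution in \eqref{ass:moments} is
$\varphi\mapsto(-1)^{\abs\kappa}g_n(\varphi\otimes\pa^\kappa\theta)$. It is
the image of $g_n$ under a bounded linear map into $W^{-1,\alpha}(K)$, so
\eqref{ass:g} implies \eqref{ass:moments}. It therefore suffices to prove
the second assertion.

Since $\mff$ is real, we may take $u_n$ and $\rho$ real, with
$\abs\rho\le1$ and $\norm{u_n}_{L^p}\le1$. Norms are taken over $K\times L$
unless indicated otherwise. The conjugate exponent $p'$ is finite, and
$\mff\in L^{p'}(K\times L)$ by \eqref{ass:f}.

\medskip
\noindent\emph{Step 1 (Use of the equation).}
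Let $Q\subset K$ and $J\subset L$ be boxes, and let $\phi_n=\phi_n(y)$ have
a common Lipschitz constant $\Lambda$. We claim that
\begin{equation}\label{eq:orth}
  \int_{Q\times J}\rho\,u_n\,(\pa_t+\mff\cdot\nabla_x)\phi_n
  \,d\lambda\,dy\to0 .
\end{equation}
Replacing $\rho$ by $\chi(y)\theta(\lambda)$, where $\chi\in C_c^\infty(Q)$
and $\theta\in C_c^\infty(J)$, changes the integral by at most
$\Lambda\norm{(\rho-\chi\theta)(1+\abs\mff)}_{L^{p'}(Q\times J)}$. This
bound does not depend on $n$, and it tends to zero as $\chi\to1$ and
$\theta\to\rho$ boundedly and a.e. So it suffices to treat the weight
$\chi\theta$.

The fields $G_n=(\av{u_n}{\theta},\av{\mff u_n}{\theta})$ tend to zero
weakly in $L^1(K)$. By \eqref{ass:moments}, it follows that $\Div G_n\to0$
strongly in $W^{-1,\alpha}(K)$. After subtracting constants, we may assume
that $\{\phi_n\}$ is precompact in $C(\overline Q)$. The integral with
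weight $\chi\theta$ is
\[
  \int_Q\chi\,G_n\cdot\nabla\phi_n\,dy
  =-(\Div G_n)(\chi\phi_n)-\int_Q\phi_n\,G_n\cdot\nabla\chi\,dy .
\]
The first term on the right tends to zero because $\{\chi\phi_n\}$ is
bounded in $W_0^{1,\alpha'}(K)$. The second tends to zero because
$G_n\weak0$ in $L^1$ and $\{\phi_n\nabla\chi\}$ is precompact in
$L^\infty$. This proves \eqref{eq:orth}.

\medskip
\noindent\emph{Step 2 (Use of non-degeneracy).}
For measurable $b:K\times L\to\R^d$, set
\[
  N_\delta(b)=\int_K\sup_{\xi\in\bS^d}
  \int_LH_\delta\bigl(b(y,\lambda),\xi\bigr)\,d\lambda\,dy .
\]
The inner integral is at most $\meas L$. It is continuous in $\xi$, so the
supremum is measurable in $y$. For $b=\mff$ and a.e.\ $y$, condition
\eqref{ass:nd} shows that the inner integral decreases to zero as
$\delta\downarrow0$, at every $\xi\in\bS^d$. By Dini's theorem it does so
uniformly in $\xi$, and dominated convergence gives
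\begin{equation}\label{eq:N-zero}
  N_\delta(\mff)\to0\quad\text{as }\delta\downarrow0 .
\end{equation}
Next, $H_\delta=0$ if $\xi'=0$, and otherwise $H_\delta=(1+s^2)^{-1}$ with
$s=(\xi_0+b\cdot\xi')/(\delta\abs{\xi'})$. Since $(1+s^2)^{-1}$ is
$1$-Lipschitz in $s$,
\begin{equation}\label{eq:N-cont}
  \abs{N_\delta(b)-N_\delta(\mff)}
  \le\int_{K\times L}\min\bigl\{1,\delta^{-1}\abs{b-\mff}\bigr\}
  \,d\lambda\,dy .
\end{equation}

\medskip
\noindent\emph{Step 3 (Choice of test functions).}
Fix $\delta>0$ and a step function $b$, with value $b_{Q,J}\in\R^d$ on the
cell $Q\times J$. Let $v_n=\sign\av{u_n}{\rho}$. For each cell, apply
Lemma \ref{lem:test} to the function $\En_Qv_n$ and the vector $b_{Q,J}$.
We obtain functions $\phi_n^{Q,J}(y)$, Lipschitz uniformly in $n$, and a
function $e_n$ on $K\times L$ such that
\begin{equation}\label{eq:decomp}
  v_n=(\pa_t+b\cdot\nabla_x)\phi_n^{Q,J}+e_n,\qquad
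  \abs{e_n}+\delta\abs{\nabla_x\phi_n^{Q,J}}\le C_0
  \quad\text{a.e.\ on }Q\times J .
\end{equation}
The function $\En_Qv_n$ does not depend on $J$, and the square of its
$L^2$ norm is at most $\meas Q$. Hence the lemma and Plancherel's theorem
give
\begin{equation}\label{eq:error}
\begin{split}
  \norm{e_n}_{L^2}^2
  &\le C_0^2\sum_Q\int_{\R^{d+1}}
   \Bigl(\sum_J\meas(J)\,H_\delta(b_{Q,J},\xi)\Bigr)
   \abs{\widehat{\En_Qv_n}(\xi)}^2\,d\xi\\
  &\le C_0^2\sum_Q\meas(Q)\sup_{\xi\in\bS^d}
   \sum_J\meas(J)\,H_\delta(b_{Q,J},\xi)
   =C_0^2\,N_\delta(b).
\end{split}
\end{equation}
Since $\abs{e_n}\le C_0$, it follows that
$\norm{e_n}_{L^{p'}}^{p'}\le C_0^{p'-1}\norm{e_n}_{L^1}
\le CN_\delta(b)^{1/2}$. Here and below, $C$ depends only on $d,p,K,L$.

\medskip
\noindent\emph{Step 4 (Conclusion).}
Multiply the identity in \eqref{eq:decomp} by $\rho u_n$ and integrate:
\begin{equation}\label{eq:identity}
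\begin{split}
  \norm{\av{u_n}{\rho}}_{L^1(K)}
  &=\sum_{Q,J}\int_{Q\times J}\rho u_n\,
    (\pa_t+\mff\cdot\nabla_x)\phi_n^{Q,J}\,d\lambda\,dy\\
  &\quad+\sum_{Q,J}\int_{Q\times J}\rho u_n
    \bigl((b-\mff)\cdot\nabla_x\phi_n^{Q,J}+e_n\bigr)\,d\lambda\,dy .
\end{split}
\end{equation}
The first sum has finitely many terms, so it tends to zero by
\eqref{eq:orth}. H\"older's inequality applied to the second sum yields
\[
  \limsup_{n\to\infty}\norm{\av{u_n}{\rho}}_{L^1(K)}
  \le\frac{C_0}{\delta}\norm{b-\mff}_{L^{p'}}+C\,N_\delta(b)^{1/(2p')} .
\]
Let $b\to\mff$ in $L^{p'}$, with $\delta$ fixed. By \eqref{eq:N-cont}, the
right-hand side tends to $CN_\delta(\mff)^{1/(2p')}$. Now let
$\delta\downarrow0$ and use \eqref{eq:N-zero}.
\end{proof}

\subsection{The case $p=1$}
Equi-integrability can take the place of H\"older's inequality in this
proof. As in \cite{CDM}, let $W^{-1,1}(K)$ be the dual of the space of
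Lipschitz functions that vanish on $\pa K$. The divergence of a field
$G\in L^1(K)$ acts on this space by
$\varphi\mapsto-\int_KG\cdot\nabla\varphi\,dy$.

\begin{theorem}\label{thm:L1}
Let $\mff:K\times L\to\R^d$ be measurable and satisfy \eqref{ass:nd}.
Suppose that $u_n\weak0$ and $\mff u_n\weak0$ weakly in $L^1(K\times L)$,
and that \eqref{ass:moments} holds with $\alpha=1$ for every
$\theta\in C_c^\infty(L)$. Then \eqref{eq:result} holds for all
$\rho\in L^\infty(L)$.
\end{theorem}

\begin{proof}
By the Dunford--Pettis theorem, the functions $(1+\abs\mff)\abs{u_n}$ are
equi-integrable. Therefore
\[
  \mu(s):=\sup\Bigl\{\int_{K\times L}(1+\abs\mff)\abs{u_nh}\,d\lambda\,dy:
  \ n\ge1,\ \abs h\le1,\ \norm h_{L^2}\le s\Bigr\}
\]
tends to zero as $s\downarrow0$. This justifies the replacement of $\rho$
by $\chi\theta$ in Step 1. In that step $\Div G_n$ tends to zero
weakly-$\star$ in $W^{-1,1}(K)$, hence strongly, and \eqref{eq:orth}
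follows as before. Formulas \eqref{eq:N-zero}--\eqref{eq:identity} do not
involve $p$, and they give
\[
  \limsup_{n\to\infty}\norm{\av{u_n}{\rho}}_{L^1(K)}
  \le\frac{C_0}{\delta}\sup_n\norm{(b-\mff)u_n}_{L^1}
  +C_0\,\mu\bigl(N_\delta(b)^{1/2}\bigr).
\]
In view of \eqref{eq:N-zero} and \eqref{eq:N-cont}, it remains to find
step functions $b_k\to\mff$ in measure with
$\sup_n\norm{(b_k-\mff)u_n}_{L^1}\to0$.

Let $\mff_k=\mff\,\En_{\{\abs\mff\le k\}}$. Choose $s_k\in(0,k^{-2})$ with
$\mu(s_k)\le k^{-2}$, and a step function $b_k$ with $\abs{b_k}\le k$ and
$\norm{b_k-\mff_k}_{L^2}\le2ks_k$. Then $b_k\to\mff$ in measure, and
\[
  \sup_n\norm{(b_k-\mff)u_n}_{L^1}
  \le2k\,\mu(s_k)+\mu\bigl((\meas\{\abs\mff>k\})^{1/2}\bigr)\to0 .
  \qedhere
\]
\end{proof}

\section{Stochastic velocity averaging}\label{sec:stoch}

\subsection{Setting}
Fix $T>0$ and a probability space $(\Omega,\mathcal F,P)$. For each $n$,
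let $W_n$ be a cylindrical Wiener process over a separable Hilbert space
$\mathbb K$, relative to a complete right-continuous filtration that may
depend on $n$. Let $\Phi_n$ be a progressively measurable process with
values in the space $L_2(\mathbb K,\mathbb H)$ of Hilbert--Schmidt
operators, where $\mathbb H=L^2(\R^{d+m})$. Assume that
\begin{equation}\label{ass:Phi}
  \sup_nE\int_0^T\norm{\Phi_n(t)}_{L_2(\mathbb K,\mathbb H)}^2\,dt<\infty,
\end{equation}
and let $I_n(t)=\int_0^t\Phi_n\,dW_n$ be the It\^o integral \cite{DZ}.
Following \cite{EKM}, we take \eqref{eq:spde} to mean that, almost surely,
\begin{equation}\label{eq:spde-weak}
  \pa_tu_n+\Div_x(\mff u_n)=\pa_\lambda^\kappa g_n+\pa_tI_n
  \quad\text{in }\mathcal D'\bigl((0,T)\times\R^{d+m}\bigr).
\end{equation}

\subsection{Reduction to the deterministic theorem}
The next statement contains the stochastic averaging theorem of \cite{EKM}.
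As in that paper, the relevant property of $I_n$ is its fractional
regularity in time (cf.\ \cite{FG}).

\begin{theorem}\label{thm:stoch}
Let $\{u_n\}$ be bounded in $L^p(\Omega\times(0,T)\times\R^{d+m})$ and
satisfy \eqref{eq:spde-weak}. Assume \eqref{ass:f}, \eqref{ass:nd}, and
\eqref{ass:Phi}, and suppose that \eqref{ass:u} and \eqref{ass:g} hold on
$(0,T)\times\R^{d+m}$ almost surely. Then, for all boxes
$K\subset(0,T)\times\R^d$ and $L\subset\R^m$ and all $\rho\in L^\infty(L)$,
\[
  \av{u_n}{\rho}\to0\quad\text{in }L^1(\Omega\times K).
\]
\end{theorem}

\begin{proof}
Extend $I_n$ by zero outside $[0,T]$, and let $\widetilde I_n$ be its
Fourier transform in $t$. Integration by parts gives
\[
  \widetilde I_n(\tau)=\int_0^T
  \Bigl(\int_s^Te^{-2\pi it\tau}\,dt\Bigr)\Phi_n(s)\,dW_n(s).
\]
By the It\^o isometry and \eqref{ass:Phi}, we have
$E\norm{\widetilde I_n(\tau)}_{\mathbb H}^2\le C(1+\abs\tau)^{-2}$, with
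$C$ independent of $n$. Hence the random variables
\[
  Y_n=\int_\R(1+\abs\tau)^{1/2}
  \norm{\widetilde I_n(\tau)}_{\mathbb H}^2\,d\tau
\]
satisfy $EY_n\le C$. For $\theta\in C_c^\infty(L)$, Plancherel's theorem
and the inequality $\xi_0^2(1+\abs\xi)^{-3/2}\le(1+\abs{\xi_0})^{1/2}$ give
\begin{equation}\label{eq:noise}
  \norm{\pa_t\av{I_n}{\theta}}_{H^{-3/4}(\R^{d+1})}^2
  \le C\norm\theta_{L^2(L)}^2\,Y_n .
\end{equation}
The restriction map $H^{-3/4}(\R^{d+1})\to W^{-1,2}(K)$ is compact, since
it is the adjoint of the compact embedding
$W_0^{1,2}(K)\subset H^{3/4}(\R^{d+1})$.

Fix $R>0$ and a sample $\omega$ at which the almost sure hypotheses hold.
If $Y_n(\omega)\le R$ for infinitely many $n$, then along these indices
\eqref{eq:spde-weak} and \eqref{eq:noise} imply \eqref{ass:moments}, with
exponent $\min\{\alpha,2\}$. Writing
$X_n=\norm{\av{u_n}{\rho}}_{L^1(K)}$, we conclude from
Theorem \ref{thm:main} that $X_n\En_{\{Y_n\le R\}}\to0$ almost surely.
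This convergence also holds in $L^1(\Omega)$, because $\{X_n\}$ is bounded
in $L^p(\Omega)$ and $p>1$. Consequently,
\[
  \limsup_{n\to\infty}EX_n
  \le\sup_n\norm{X_n}_{L^p(\Omega)}\,P(Y_n>R)^{1/p'}\le CR^{-1/p'} .
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\appendix

\section{Lipschitz test functions}\label{sec:app}

Let $\widehat v(\xi)=\int e^{-2\pi iy\cdot\xi}v(y)\,dy$. Let $\cM h(y)$ be
the supremum of the averages of $\abs h$ over the balls centred at
$y\in\R^{d+1}$. In this appendix, all constants depend only on $d$. We use
three classical facts.
\begin{enumerate}
\item[(a)] The maximal inequality $\norm{\cM h}_{L^2}\le C\norm h_{L^2}$
holds \cite[Chapter I]{St}.
\item[(b)] If $w\in W^{1,1}_{\loc}(\R^{d+1})$, then for all $y,z$ outside a
null set,
\[
  \abs{w(y)-w(z)}\le C\abs{y-z}
  \bigl(\cM(\nabla w)(y)+\cM(\nabla w)(z)\bigr).
\]
This is Poincar\'e's inequality, summed over dyadic balls shrinking to
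the Lebesgue points $y$ and $z$; see \cite{AF,Ha}.
\item[(c)] Two functions in $W^{1,1}_{\loc}$ have the same gradient a.e.\
on the set where they coincide \cite[Lemma 7.7]{GT}.
\end{enumerate}

\begin{lemma}\label{lem:test}
There is a constant $C_0=C_0(d)$ with the following property. Let
$b\in\R^d$ and $\delta>0$, and let $v\in L^2(\R^{d+1})$ be real with
$\abs v\le1$. Then there is a Lipschitz function $\phi$ on $\R^{d+1}$ such
that, with $e:=v-(\pa_t+b\cdot\nabla_x)\phi$,
\begin{equation}\label{eq:test}
  \abs e+\delta\abs{\nabla_x\phi}\le C_0\ \text{ a.e.},\qquad
  \norm e_{L^2}^2\le C_0^2\int_{\R^{d+1}}
  H_\delta(b,\xi)\abs{\widehat v(\xi)}^2\,d\xi .
\end{equation}
In particular, the Lipschitz constant of $\phi$ is bounded in terms of
$d$, $b$, and $\delta$.
\end{lemma}

\begin{proof}
Suppose first that $b=0$ and $\delta=1$. We project the vector field
$(v,0,\dots,0)$ onto gradients. The field with Fourier transform
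$\xi_0\,\xi\,\abs\xi^{-2}\,\widehat v(\xi)$ is real, square integrable, and
curl-free, so it equals $\nabla w$ for some $w\in W^{1,2}_{\loc}(\R^{d+1})$.
By Plancherel's theorem, the remainder $Z=(v,0,\dots,0)-\nabla w$ satisfies
\[
  \norm Z_{L^2}^2
  =\int\frac{\abs{\xi'}^2}{\abs\xi^2}\abs{\widehat v(\xi)}^2\,d\xi
  =\int H_1(0,\xi)\abs{\widehat v(\xi)}^2\,d\xi .
\]
Let $S$ be the union of $\{\cM Z>1\}$ and the null set in (b). By (a),
$\meas S\le C\norm Z_{L^2}^2$. Since $\abs{\nabla w}\le1+\abs Z$, we have
$\cM(\nabla w)\le2$ outside $S$. By (b), the restriction of $w$ to the
complement of $S$ is Lipschitz, with a constant $C_1=C_1(d)$. Its McShane
extension
\[
  \phi(y)=\inf_{z\notin S}\bigl(w(z)+C_1\abs{y-z}\bigr)
\]
is $C_1$-Lipschitz on $\R^{d+1}$ and equals $w$ outside $S$. Thus
$e=v-\pa_t\phi$ satisfies $\abs e\le1+C_1$ a.e., and by (c) it satisfies
$\abs e\le\abs Z$ a.e.\ outside $S$. Hence
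\[
  \norm e_{L^2}^2\le\norm Z_{L^2}^2+(1+C_1)^2\meas S\le C\norm Z_{L^2}^2 ,
\]
which proves \eqref{eq:test} in this case.

In general, let $A(t,x)=(t,tb+\delta x)$. Apply the first case to
$v\circ A$, and write the resulting function as $\phi\circ A$. Then
\[
  \pa_t(\phi\circ A)=\bigl((\pa_t+b\cdot\nabla_x)\phi\bigr)\circ A,\qquad
  \nabla_x(\phi\circ A)=\delta\,(\nabla_x\phi)\circ A ,
\]
which gives the pointwise bound in \eqref{eq:test}. Moreover,
$\det A=\delta^d$ and $A^\top\xi=(\xi_0+b\cdot\xi',\delta\xi')$, so that
$\widehat{v\circ A}(A^\top\xi)=\delta^{-d}\,\widehat v(\xi)$ and
$H_1(0,A^\top\xi)=H_\delta(b,\xi)$. The substitution $\eta=A^\top\xi$ yields
\begin{align*}
  \norm e_{L^2}^2=\delta^d\norm{e\circ A}_{L^2}^2
  &\le C_0^2\,\delta^d\int H_1(0,\eta)
   \abs{\widehat{v\circ A}(\eta)}^2\,d\eta\\
  &=C_0^2\int H_\delta(b,\xi)\abs{\widehat v(\xi)}^2\,d\xi .\qedhere
\end{align*}
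\end{proof}

\end{document}
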